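\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\newcommand{\htt}{\mathcal{H}^2}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Large relative equilibria in the hyperbolic plane]{Classification and instability of the large relative equilibria of the $n$-body problem in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slowly rotating, or equivalently the large, relative equilibria of any number of bodies in the hyperbolic plane. For all positive masses the bodies line up in radial chains and the motion is unstable. For open sets of masses, which contain generic masses that are nearly equal, we find all these relative equilibria and compute their Morse indices and their exact number.
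\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of relative equilibria of the gravitational $n$-body problem in the hyperbolic plane $\htt$. Their study was begun by Diacu, P\'erez-Chavela and Santoprete \cite{DPS}. For two bodies it was completed by Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos \cite{GMPR}, who listed all relative equilibria and discovered that the rotating ones lose their stability when the bodies are far apart (see also \cite{BGMM}). Here we treat classification and stability for an arbitrary number of bodies, when the configuration is large compared with the radius of curvature.

In the euclidean plane, the question of whether given masses have finitely many relative equilibria is Smale's sixth problem \cite{Smale}. It was answered for four bodies by Hampton and Moeckel \cite{HM} and for five generic masses by Albouy and Kaloshin \cite{AK}; recent preprints treat all five-body masses \cite{CT,LL,Tomar}. An exact count for every $n$ was obtained by Xia \cite{Xia} when each mass is much smaller than the preceding one.

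Diacu, Stoica and Zhu \cite{DSZ} posed the finiteness problem in spaces of constant curvature, where the size of the configuration is an essential parameter. They proved that there are $n!/2$ geodesic configurations of each size in $\htt$. Zhu \cite{Zhu} computed the index of these and deduced that, if all configurations of a given size are nondegenerate, there are at least $(3n-4)(n-1)!/2$ of them. Small relative equilibria may be studied by continuation from the flat case \cite{Stoica}, and the Lagrange points of the restricted three-body problem are investigated in \cite{ABG}. We know of no earlier description of the large relative equilibria for general $n$.

There are no parabolic relative equilibria \cite{DPS}, and the hyperbolic ones have geodesic configurations \cite{DSZ,ZZ}. We therefore consider the elliptic ones, which rotate about a point with some angular speed $\omega$. They are large exactly when $\omega$ is small. Our contribution is the following.

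For all positive masses, as $\omega\to0$ the bodies arrange themselves in chains that point away from the center of rotation. At most one body stays near the center, and the greatest length of a chain is attained at least twice. For generic masses only three kinds of arrangement occur, which we call \emph{rings}, \emph{fans} and \emph{stars}. Each ring and each fan is realized by exactly one relative equilibrium, and this one is nondegenerate. The same holds for stars if the masses are nearly equal (Theorem \ref{T:main}). Hence, for every $n$ and all small $\omega$, generic masses have at least
\begin{equation}\label{E:Xn}
X_n=(n-2)!\,\bigl(2^{n-1}(n-2)+1\bigr)
\end{equation}
nondegenerate relative equilibria. For masses that admit no stars the total number is exactly $X_n$. For generic masses that are nearly equal it is exactly $X_n+2b_n$, with an explicit $b_n$:
\[
\begin{array}{c|cccccc}
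n&2&3&4&5&6&7\\ \hline
X_n&1&5&34&294&3096&38520\\
X_n+2b_n&1&5&50&354&3384&43560
\end{array}
\]
In both cases the finiteness problem of \cite{DSZ} has a positive answer for every $n$ at all large sizes. Although the configurations look nothing like the euclidean ones, $X_n$ is the number in Xia's count, and $5$, $50$, $354$ are the euclidean counts for three, four and five equal masses (see \cite{MZ}).

As for stability, we prove that the phenomenon found in \cite{GMPR} is universal. For any $n$ and any positive masses, every elliptic relative equilibrium of sufficiently large diameter is unstable, at a rate much greater than $\omega$ (Theorem \ref{T:unstable}).

We do not settle the finiteness problem in full. We say nothing about intermediate values of $\omega$, and we count the stars only for nearly equal masses.

Some of our tools have euclidean ancestors. Summing the equations over a cluster goes back to Shub \cite{Shub}, uniqueness for each ordering to Moulton \cite{Moulton}, and separation of scales to \cite{Xia}. Detecting instability from the sum of the squares of the eigenvalues is in the spirit of Roberts \cite{Roberts}.

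Section \ref{S:prelim} collects some hyperbolic geometry. Section \ref{S:form} formulates the problem and defines rings, fans and stars. In section \ref{S:chains} we show that chains form, and in section \ref{S:exist} we prove the classification. Section \ref{S:stab} deals with stability, and section \ref{S:intr} restates the results in terms of distances. An Appendix contains two lemmas on points that repel each other on a circle.

\section{Preliminaries}\label{S:prelim}

The curvature of $\htt$ is $-1$. Most statements below concern sequences of configurations, whose index is omitted. We freely pass to subsequences so that the finitely many quantities under discussion have finite or infinite limits. We write $x\lesssim y$ if $x=O(y)$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

In polar coordinates about any pole, the distance $d$ between $(r_i,\theta_i)$ and $(r_j,\theta_j)$ satisfies
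\begin{equation}\label{E:dist}
\cosh d=\cosh(r_j-r_i)+2\sinh r_i\sinh r_j\sin^2(\theta_{ji}/2),\qquad \theta_{ji}=\theta_j-\theta_i .
\end{equation}
Differentiation gives
\begin{gather}
\sinh d\,\frac{\partial d}{\partial\theta_j}=\sinh r_i\sinh r_j\sin\theta_{ji},\label{E:dtheta}\\
\cosh d-\sinh d\,\frac{\partial d}{\partial r_i}=e^{r_j-r_i}-2e^{-r_i}\sinh r_j\sin^2(\theta_{ji}/2).\notag
\end{gather}
The next lemma follows at once.

\begin{lemma}\label{L:trig}
Suppose that $r_i\to\infty$ and $d\to\infty$. If $r_j\le r_i$ then $\partial d/\partial r_i\to1$. If $r_j>r_i$ and $h_{ij}=e^{r_i}|\sin(\theta_{ji}/2)|$, then
\[
e^d=(1+o(1))\,e^{r_j-r_i}(1+h_{ij}^2),\qquad
\frac{\partial d}{\partial r_i}=1-\frac{2\cos^2(\theta_{ji}/2)}{1+h_{ij}^2}+o(1).
\]
\end{lemma}

Note that $\partial d/\partial r_i$ is the cosine of the angle, at the first point, between the pole and the second point. We also use two standard facts.
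\begin{enumerate}
\item[(G1)] The inner product of a Killing field $Z$ with the unit tangent of a geodesic is constant. Hence the derivative of $d(q,q')$, as $q$ moves along $Z$, is bounded by the norm of $Z$ at any point of the segment $qq'$.
\item[(G2)] If the angle at $A$ of a triangle $ABC$ is bounded away from $0$, then $|BC|=|AB|+|AC|+O(1)$, and $BC$ passes at bounded distance from $A$.
\end{enumerate}

\section{Geometric formulation of the $n$-body problem in $\htt$}\label{S:form}

Fix $n\ge2$ and positive masses $m_1,\dots,m_n$. The Lagrangian is
\[
\frac12\sum_i m_i|\dot q_i|^2+\sum_{i<j}m_im_j\coth d_{ij},\qquad d_{ij}=d(q_i,q_j).
\]
A configuration rotates rigidly about a point $O$, with angular speed $\omega>0$, if and only if it is a critical point of the augmented potential \cite{DSZ,GMPR}. Up to its sign and a constant, that function is
\begin{equation}\label{E:F}
F=\sum_{i<j}m_im_j(\coth d_{ij}-1)+\lambda\sum_i m_i\sinh^2 d(O,q_i),\qquad\lambda=\frac{\omega^2}{2}.
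\end{equation}
Critical points are counted with labelled bodies and modulo rotations about $O$. Nondegeneracy and Morse index refer to $F$ on this quotient. With $r_i=d(O,q_i)$, the equations are
\begin{equation}\label{E:crit}
\sum_{j\ne i}f_{ij}\nabla_id_{ij}=\beta_i\nabla r_i,\qquad
f_{ij}=\frac{m_im_j}{\sinh^2d_{ij}},\qquad \beta_i=\lambda m_i\sinh 2r_i .
\end{equation}

\begin{definition}
A \emph{diagram} consists of a choice of at most one \emph{central} body, a partition of the other bodies into linearly ordered sets called \emph{chains}, and a cyclic order of the chains. We write $N$ for the number of chains, $\ell_c$ for the number of bodies in the chain $c$, and $\ell=\max\ell_c$. A chain is \emph{long} if $\ell_c=\ell$ and \emph{short} otherwise. The \emph{weight} of a long chain is
\[
w_c=\Bigl(\prod_{i\in c}m_i\Bigr)^{\gamma},\qquad\gamma=\frac{2}{\ell+1}.
\]
A long chain is \emph{outweighed} if its weight is less than the sum of the weights of the other long chains.
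\begin{enumerate}
\item A \emph{ring} is a diagram with no central body and at least two long chains.
\item A \emph{fan} is a diagram with a central body, together with a marked long chain $c_*$ that is outweighed.
\item A \emph{star} is a diagram with a central body in which every long chain is outweighed.
\end{enumerate}
The masses are \emph{nonresonant} if, in every diagram with a central body, no signed sum $\sum\pm w_c$ over the long chains vanishes.
\end{definition}

Nonresonance holds outside finitely many analytic hypersurfaces. A star has at least three long chains.

To a diagram we attach the following scales:
\begin{equation}\label{E:scales}
\begin{aligned}
&\text{no central body:}&&\alpha=\lambda^{\frac1{2\ell+1}},&&\alpha_c=(\lambda\alpha^{-\ell_c})^{\frac1{\ell_c+1}},&&E_c=\alpha\alpha_c;\\
&\text{central body:}&&\alpha=\lambda^{\frac1{\ell+1}},&&\alpha_c=\lambda^{\frac1{\ell_c+1}},&&E_c=\alpha_c .
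\end{aligned}
\end{equation}
In both cases $\alpha_cE_c^{\ell_c}=\lambda$. Moreover $\alpha_c=\alpha$ for long chains and $\alpha_c=o(\alpha)$ for short ones. The \emph{pole} is the central body if there is one, and $O$ otherwise. The \emph{direction} of a chain is that of its first body, as seen from the pole.

\begin{definition}\label{D:follow}
A sequence of critical points with $\lambda\to0$ \emph{follows} a diagram if the following conditions hold.
\begin{enumerate}
\item All $d_{ij}\to\infty$. The distance $d(O,q_i)$ is bounded for the central body and tends to infinity for the others.
\item If $i$ is not central and $j\ne i$, the angle $Oq_iq_j$ tends to $\pi$ when $j$ comes after $i$ in the same chain, and to $0$ otherwise.
\item The directions of the chains lie in the given cyclic order.
\end{enumerate}
It \emph{realizes} a ring if it follows that ring. It \emph{realizes} a star if it follows that star and the distance from the pole to $O$ is $O(\alpha)$. It \emph{realizes} a fan if it follows the diagram of the fan, this distance has a positive limit, and, seen from the pole, $c_*$ tends to the direction opposite to $O$ while all other chains tend to the direction of $O$.
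\end{definition}

\section{Formation of chains}\label{S:chains}

In this section polar coordinates are taken about $O$.

\begin{proposition}\label{P:sep}
Along a sequence of critical points, $\lambda\to0$ if and only if $\max r_i\to\infty$. In that case all $d_{ij}\to\infty$.
\end{proposition}

\begin{proof}
Group the bodies into clusters, two bodies being in the same cluster if their distance is bounded. The forces between clusters are $o(1)$.

Let $C$ be a cluster with a body $i$ such that $r_i\to\infty$, and let $Z$ be the Killing field of unit translation along the line $Oq_i$. It is bounded on $C$, and by (G1) the derivative of $r_l$ along $Z$ is $\cos\theta_{li}$, which tends to $1$ for $l\in C$. Pair \eqref{E:crit} with $Z$ and sum over $C$. The internal forces cancel, so $\beta_l\to0$ for $l\in C$. In particular $\lambda\to0$.

Now assume $\lambda\to0$. Then $\beta_l\to0$ in every cluster, so the internal force on each body is $o(1)$. Fix $i\in C$ and put $g=\cosh d(q_i,\cdot)$. Pairing the internal forces with $\nabla g$ and summing over $C$ gives
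\begin{equation}\label{E:virial}
\sum_{l<k\text{ in }C}f_{lk}\,\bigl(g(q_l)+g(q_k)\bigr)\tanh(d_{lk}/2)=o(1).
\end{equation}
Each term is bounded below by a positive constant. Hence $C$ is a single body, all $d_{ij}\to\infty$, and $\max r_i\to\infty$.
\end{proof}

\begin{proposition}\label{P:chains}
Every sequence of critical points with $\lambda\to0$ has a subsequence that follows a diagram. Let $\beta_c$ be the value of $\beta_i$ for the last body of the chain $c$. Then
\begin{equation}\label{E:forces}
f_{ij}=(1+o(1))\beta_c,\qquad\sum_{k\notin c}f_{lk}=(1+o(1))\beta_c,
\end{equation}
where $i,j$ are consecutive bodies of $c$ and $l$ is its first body.
\end{proposition}

\begin{proof}
By Proposition \ref{P:sep}, at most one body has bounded $r_i$; we call it central. For any other body $i$ define its \emph{shadow}
\[
S_i=\{j: r_j>r_i\text{ and }h_{ij}\text{ is bounded}\}.
\]
Call $k$ \emph{external} if $k\notin S_i\cup\{i\}$. By Lemma \ref{L:trig}, the angle $Oq_iq_k$ tends to $0$ for external $k$, while $Oq_iq_l$ stays away from $0$ for $l\in S_i$. By (G2), the segment $q_lq_k$ then passes at bounded distance from $q_i$, and
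\begin{equation}\label{E:prod}
f_{lk}\asymp f_{li}f_{ik}\qquad(l\in S_i,\ k\text{ external}).
\end{equation}

Suppose that $S_i\neq\emptyset$. Let $j\in S_i$ have the least radius, and put $\varepsilon=e^{-2(r_j-r_i)}$. Then $\varepsilon\to0$, $f_{ji}\asymp\varepsilon$, and $f_{li}\lesssim\varepsilon$ for $l\in S_i$. Pair \eqref{E:crit} with the translation along $Oq_i$ and sum over $S_i$. By (G1) and \eqref{E:prod} we obtain $\beta_l\lesssim\varepsilon$ for $l\in S_i$, and therefore $\beta_i=o(\varepsilon)$. In the radial equation of $i$, every external $f_{ik}$ has coefficient $1+o(1)$. Thus
\[
f_{ik}\lesssim\varepsilon\qquad(k\text{ external}).
\]

Next choose $l\in S_i$ with $|\theta_{li}|$ maximal, and consider its angular equation $\sum_kf_{lk}\,\partial d_{lk}/\partial\theta_l=0$. By \eqref{E:dtheta}, the terms with $k\in S_i\cup\{i\}$ all have the same sign, and the term $k=i$ has size $\asymp f_{li}e^{r_i}h_{il}$. By (G1), applied to the rotation about $O$, an external term is $O(f_{lk}e^{r_i})=O(f_{li}\varepsilon e^{r_i})$. Therefore $h_{il}\lesssim\varepsilon$ for this $l$, and so for every $l\in S_i$.

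For $l\in S_i\setminus\{j\}$ it follows that $h_{jl}\lesssim e^{r_j-r_i}\varepsilon\to0$. Thus $S_i=\{j\}\cup S_j$. Also, if $S_i\cap S_{i'}\ne\emptyset$ with $i\ne i'$ and $r_i\le r_{i'}$, then $|\theta_{ii'}|\lesssim e^{-r_i}$, so $i'\in S_i$. Consequently the noncentral bodies split into chains, in each of which the shadow of a body is the set of later bodies. Lemma \ref{L:trig} gives the angles in Definition \ref{D:follow}.

Finally, consider the radial equation of a noncentral body. By \eqref{E:prod}, the inward force on it is asymptotic to that of its predecessor, or to $\sum_{k\notin c}f_{lk}$ if it is the first body $l$. The outward force is asymptotic to that of its successor, or to $\beta_c$ if it is the last body. This is \eqref{E:forces}.
\end{proof}

\section{Existence of relative equilibria}\label{S:exist}

\subsection{Coordinates adapted to a diagram}

Fix a diagram. Throughout this section $(r_i,\theta_i)$ are polar coordinates about the pole. Let $(\rho_c,\theta_c)$ be those of the first body of the chain $c$, and let $\vt_{cc'}\in(0,\pi]$ be the angle between the directions $\theta_c$ and $\theta_{c'}$. For a body $j$ with predecessor $i$ in its chain, and for chains $c\ne c'$, put
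\begin{gather*}
u_j=\tfrac12e^{r_i}(\theta_j-\theta_i),\qquad L_j=2m_im_je^{-2(r_j-r_i)},\\
a_c=m_{\rm first}\,e^{-2\rho_c},\qquad B_c=\tfrac14\lambda\, m_{\rm last}\,e^{2r_{\rm last}},\qquad
T_{cc'}=\frac{2a_ca_{c'}}{\sin^4(\vt_{cc'}/2)},
\end{gather*}
where ``first'' and ``last'' refer to the bodies of $c$. Note the identity
\begin{equation}\label{E:ident}
a_cB_c\prod_{j}L_j=2^{\ell_c-3}\lambda\prod_{i\in c}m_i^2,
\end{equation}
in which $j$ runs over the bodies of $c$ other than the first.

If there is a central body, denote its mass by $m_0$. We keep it fixed and let $O$ vary, which gives an equivalent variational problem. If $O$ has polar coordinates $(s,\psi)$, put
\[
e(\theta)=(\cos\theta,\sin\theta),\qquad p=\sinh s\;e(\psi),\qquad P_c=\sqrt{1+|p|^2}-p\cdot e(\theta_c).
\]
If there is no central body, put $m_0=0$, $p=0$ and $P_c=1$. Our coordinates are the $r_i$, $u_j$, $\theta_c$ and, when present, $p$.

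We call a sequence of configurations with $\lambda\to0$ \emph{admissible} if $p$ is bounded, $|u_j|\le\frac14$, and, for every chain $c$ and every $c'\ne c$,
\[
a_c\to0,\quad B_c\to0,\quad L_j\asymp B_c\ \ (j\in c),\quad e^{\rho_c}\vt_{cc'}\to\infty,\quad m_0a_c+T_{cc'}\lesssim B_c .
\]
A sequence of critical points that follows the diagram is admissible, and has $u_j\to0$. Indeed, replacing $O$ by the pole does not change the limits of the angles in Definition \ref{D:follow}, so the claim follows from Lemma \ref{L:trig} and \eqref{E:forces}.

Write
\[
F=\sum_cF_c+\sum_{c<c'}F_{cc'}+\lambda m_0|p|^2,
\]
where $F_{cc'}$ collects the terms of \eqref{E:F} that join $c$ to $c'$, and $F_c$ collects the remaining terms that involve a body of $c$. The function $F_{cc'}$ depends on the directions only through $\theta_c-\theta_{c'}$.

\begin{lemma}\label{L:exp}
Along an admissible sequence,
\[
F_c=\sum_{j}\frac{L_j}{(1+u_j^2)^{2}}+2m_0a_c+B_cP_c^2+o(B_c),\qquad F_{cc'}=T_{cc'}+o(T_{cc'}).
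\]
The same bounds hold for all derivatives of the errors of order at most three, except that each angular derivative of the second error costs a factor $1/\vt_{cc'}$.
\end{lemma}

\begin{proof}
We have $\coth d-1=2Y^{-2}G(Y^{-2})$, where $Y=2\cosh d$ and $G$ is analytic near $0$ with $G(0)=1$.

Let $i$ precede $j$ in a chain, and let $i'$ be the successor of $i$. Then $\frac12e^{r_i}\theta_{ji}=u_{i'}+o(1)$, so \eqref{E:dist} gives $Y=e^{r_j-r_i}(1+u_{i'}^2+o(1))$. Consecutive bodies give the first sum, and the other pairs are $o(B_c)$. The terms involving the central body are treated in the same way.

For $j\in c$ we have $\theta_j-\theta_c=O(e^{-\rho_c})=o(\vt_{cc'})$. Hence, for $j\in c$ and $k\in c'$,
\[
Y=e^{r_j+r_k}\sin^2(\vt_{cc'}/2)\,(1+o(1)),
\]
and the pair of first bodies dominates $F_{cc'}$. Finally,
\begin{equation}\label{E:dO}
\cosh d(O,q_j)=\sqrt{1+|p|^2}\,\cosh r_j-\sinh r_j\;p\cdot e(\theta_j)=\tfrac12e^{r_j}(P_c+o(1)),
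\end{equation}
and the last body dominates the centrifugal terms.

In each case the relative error is a smooth function of bounded variables and of small quantities, and it vanishes when the latter do. The small quantities are exponentials of linear forms in the $r_i$, possibly divided by powers of $\sin(\vt_{cc'}/2)$. They stay small under the stated differentiations.
\end{proof}

Let $D_j$ be the sum of $\partial/\partial r_l$ over $j$ and the later bodies of its chain $c$, and let $D_c$ be the sum over all of $c$. Lemma \ref{L:exp} gives
\begin{align}
\partial F/\partial u_j&=-4u_jL_j(1+u_j^2)^{-3}+o(B_c),\label{E:u}\\
\tfrac12D_jF&=B_cP_c^2-L_j(1+u_j^2)^{-2}+o(B_c),\label{E:link}\\
\tfrac12D_cF&=B_cP_c^2-2m_0a_c-\textstyle\sum_{c'}T_{cc'}+o(B_c).\label{E:chain}
\end{align}
When the first two expressions vanish for all $j$, \eqref{E:ident} becomes
\begin{equation}\label{E:size}
a_c\,(B_cP_c^2)^{\ell_c}=(1+o(1))\,2^{\ell_c-3}\lambda P_c^2\prod_{i\in c}m_i^2 .
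\end{equation}

We also need the torques. First,
\begin{equation}\label{E:rep}
-\frac{\partial F_{cc'}}{\partial\theta_c}=2T_{cc'}\cot\frac{\theta_c-\theta_{c'}}2+o\Bigl(\frac{T_{cc'}}{\vt_{cc'}}\Bigr).
\end{equation}
This is always $O(a_ca_{c'}\vt_{cc'}^{-5})$, and for $\vt_{cc'}\le1$ it is a repulsion of exactly that order. Second, differentiating the exact formula in \eqref{E:dO} gives
\begin{equation}\label{E:torque}
\frac{\partial F_c}{\partial\theta_c}=(2+o(1))\,B_cP_c\,|p|\,\bigl(\sin(\theta_c-\psi)+O(a_c^{1/2})\bigr).
\end{equation}
So Lemma \ref{L:gap} of the Appendix applies to the angular equations, once the equation of $c$ is divided by $a_c$.

\subsection{Necessary conditions}

If there is a central body, put $A=(\lambda/8m_0^{\ell})^{1/(\ell+1)}\asymp\alpha$ and $v=4m_0p/A$. Let $z$ consist of $v$ and of the directions of the long chains, one of which is normalized by $\theta_1=0$. Define
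\begin{equation}\label{E:L}
\cL(z)=\sum_{c<c'\ \rm long}\frac{2w_cw_{c'}}{\sin^4((\theta_c-\theta_{c'})/2)}-v\cdot\sum_{c\ \rm long}w_c\,e(\theta_c).
\end{equation}

\begin{proposition}\label{P:nec}
Let a sequence of critical points follow a diagram. Then the diagram has at least two long chains, and
\begin{equation}\label{E:apriori}
a_c\asymp\alpha_c,\qquad L_j\asymp B_c\asymp E_c,\qquad \vt_{cc'}^5\gtrsim\frac{\max(\alpha_c,\alpha_{c'})}{\alpha+|p|}.
\end{equation}
If there is a central body, then
\begin{equation}\label{E:central}
B_cP_c^2=(2+o(1))\,m_0a_c,\qquad\text{and}\qquad a_c=(1+o(1))Aw_cP_c^\gamma\ \text{ for long }c .
\end{equation}
If the masses are nonresonant, a subsequence realizes a ring, a fan or a star. For a fan, $s\to s_0$, where $e^{2\gamma s_0}w_{c_*}$ is the total weight of the other long chains. For a star, every limit point of $z$ is a critical point of $\cL$.
\end{proposition}

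\begin{proof}
Put $S=\max a_{c'}\vt_{cc'}^{-5}$, the maximum being taken over ordered pairs.

\emph{No central body.} By \eqref{E:chain} there are at least two chains. Number them so that $a_1\ge a_2\ge\cdots$. Lemma \ref{L:gap} gives $S\lesssim a_1$, hence $T_{cc'}\lesssim a_1\min(a_c,a_{c'})$. Since also $T_{cc'}\gtrsim a_ca_{c'}$, equation \eqref{E:chain} yields
\begin{equation}\label{E:Bring}
B_c\asymp\sum_{c'}T_{cc'}\asymp a_c\max_{c'\ne c}a_{c'} .
\end{equation}
In particular $B_1\asymp B_2\asymp a_1a_2$. By \eqref{E:size}, $a_cB_c^{\ell_c}\asymp\lambda$, so $a_1/a_2\asymp B_2^{\ell_2-\ell_1}$. Since $1\le a_1/a_2=o(1/B_2)$, we must have $\ell_1=\ell_2$. For $c\ge2$ we have $a_c\le a_2$ and $B_c\lesssim B_2$, which forces $\ell_c\le\ell_2$. The diagram is therefore a ring, and solving for the $a_c$ gives \eqref{E:apriori}.

\emph{A central body.} Let $a=\max a_c\to0$. By \eqref{E:chain}, $B_c/a_c\lesssim1+a^{1/5}S^{4/5}$. Lemma \ref{L:gap} and \eqref{E:torque} then give
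\[
S\lesssim a+|p|\,(1+a^{1/5}S^{4/5}).
\]
So $S$ is bounded, $T_{cc'}=o(a_c)$, and $S\lesssim a+|p|$. Now \eqref{E:chain} and \eqref{E:size} give \eqref{E:apriori} and \eqref{E:central}. The equation $\nabla_pF=0$ becomes
\begin{equation}\label{E:p}
\sum_{c\ \rm long}w_cP_c^{\gamma-1}\,\nabla_pP_c=o(1).
\end{equation}
As $\nabla_pP_c$ stays away from $0$, there are at least two long chains. Assume from now on that the masses are nonresonant.

Suppose that $|p|\lesssim\alpha$. By \eqref{E:apriori}, each long chain stays at a positive angle from all other chains. By \eqref{E:rep}, \eqref{E:torque} and \eqref{E:central},
\begin{equation}\label{E:gradL}
A^{-2}\nabla_zF=\nabla\cL(z)+o(1).
\end{equation}
Thus $z$ subconverges to a critical point of $\cL$. There $\sum w_ce(\theta_c)=0$ with distinct directions. Two long chains of equal weight would be a resonance, so there are at least three and each is outweighed. We have a star.

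Suppose instead that $|p|/\alpha\to\infty$. Sum the angular equations over a maximal group of chains with a common limit direction. The repulsions inside the group cancel, and those from outside are $O(\alpha\sum a_c)$. By \eqref{E:torque}, the limit direction is $\psi$ or $\psi+\pi$. Let $W_+$ and $W_-$ be the total weights of the long chains in these two groups. There $P_c$ is $e^{-s}+o(1)$ and $e^{s}+o(1)$, respectively, and \eqref{E:p} gives
\[
W_+e^{-\gamma s_0}=W_-e^{\gamma s_0},\qquad s_0=\lim s .
\]
By nonresonance, $s_0>0$ and $W_+>W_->0$.

It remains to see that the second group is a single chain. It contains a long chain. If it contained another chain, then by \eqref{E:apriori} its angular width would be $\gtrsim\alpha^{1/5}$. One of its two extreme chains, say $c$, would then lie at an angle $\gtrsim\alpha^{1/5}$ from $\psi+\pi$, on the outer side. The rest of the group pushes $c$ outward. So does the torque $-\partial F_c/\partial\theta_c$, whose size is $\gtrsim a_c\alpha^{1/5}$ by \eqref{E:torque}. The other group contributes only $O(a_c\alpha)$. This contradicts the angular equation of $c$, so we have a fan.
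\end{proof}

\subsection{Uniqueness and Morse index}

We remove the rotations by setting $\psi=0$ for a fan, and $\theta_1=0$ for a ring or a star, where chain $1$ is long. For a fan we use $s$ in place of $p$. We lift the $\theta_c$ to real numbers that respect the cyclic order.

Whenever we treat a star in this subsection and the next, we assume that the masses are close to $(1,\dots,1)$. Rescaling all masses only rescales $\lambda$, so this covers nearly equal masses. By Lemma \ref{L:circle}, $\cL$ then has a unique critical point $z_0$. Its Hessian there is nondegenerate, of index $2$, and positive on $\{\delta v=0\}$, and the $v$-component of $z_0$ satisfies $|v_0|<w_1$.

\begin{proposition}\label{P:uniq}
Two sequences with the same values of $\lambda$ that realize the same ring, fan or star eventually coincide. Their members are eventually nondegenerate, of index $n-N$ for a ring or a fan and $n-N+1$ for a star.
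\end{proposition}

\begin{proof}
Join corresponding members of the two sequences by a segment in our coordinates. The functions $\log a_c$, $\log L_j$ and $\log B_c$ are affine. So \eqref{E:apriori}, \eqref{E:central} and the limits of $u_j$, $s$ and $z$ hold uniformly on the segments, as do the limits of the directions in a fan. These conditions imply admissibility: they give $\vt_{cc'}^2/\alpha_c\to\infty$ and
\begin{equation}\label{E:Tbound}
T_{cc'}\lesssim\min(\alpha_c,\alpha_{c'})\,\alpha^{1/5}(\alpha+|p|)^{4/5}\lesssim\min(E_c,E_{c'}).
\end{equation}

We shall find a fixed splitting $X\oplus Y$ of the coordinate space such that, on the segments, the Hessian $H$ of $F$ is positive on $X$ and negative on $Y$. This suffices. It gives nondegeneracy with index $\dim Y$. Also, if $\delta=\delta_X+\delta_Y$ is the difference of the endpoints, integration along the segment gives
\[
0=\int H(\delta,\delta_X-\delta_Y)=\int\bigl(H(\delta_X,\delta_X)-H(\delta_Y,\delta_Y)\bigr),
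\]
so $\delta=0$.

Let $|\delta|_c$ be the norm of the components $\delta r_i$, $\delta u_j$ that belong to $c$. We use three observations.
\begin{itemize}
\item $L_j$, $B_c$ and $a_c$ are exponentials of linear forms, and the forms of $B_c$ and the $L_j$ are a basis for the radial variables of $c$. So the radial Hessian of $B_c+\sum L_j$ is $\gtrsim E_c|\delta r|_c^2$.
\item $\log T_{cc'}$ is convex, and the Hessian of $T_{cc'}$ is at least
\[
T_{cc'}\,(\delta\theta_c-\delta\theta_{c'})^2/\sin^2(\vt_{cc'}/2).
\]
\item The second derivative of $L_j(1+u_j^2)^{-2}$ in $u_j$ is $-(4+o(1))L_j$.
\end{itemize}
By Lemma \ref{L:exp} and \eqref{E:Tbound}, the Hessian of the error in $F_{cc'}$ is negligible in comparison with
\[
E_c|\delta|_c^2+E_{c'}|\delta|_{c'}^2+T_{cc'}(\delta\theta_c-\delta\theta_{c'})^2/\vt_{cc'}^2 .
\]
The term $\lambda m_0|p|^2$ is negligible in what follows, since $\lambda=o(\alpha)$.

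\emph{Rings.} Let $Y$ be spanned by the $n-N$ variables $u_j$, and $X$ by the other variables. The three observations prove the claim.

\emph{Fans.} Let $Y$ be spanned by $\theta_{c_*}$ and the $n-1-N$ variables $u_j$, and $X$ by the other variables. For $c\ne c_*$ we have $\theta_c\to0$, and the Hessian of $B_cP_c^2$ is
\[
B_cP_c^2\,\bigl[4(\delta r_{\rm last}-\delta s)^2+2e^{s}\sinh s\;\delta\theta_c^2\bigr]
\]
up to a form with coefficients $o(E_c)$. For $c_*$ we have $\theta_{c_*}\to\pi$, and the bracket is
\[
4(\delta r_{\rm last}+\delta s)^2-2e^{-s}\sinh s\;\delta\theta_{c_*}^2 .
\]
The terms $2m_0a_c$ and $L_j$ control all the $\delta r_i$ of $c$ with weight $E_c$. The brackets then control $\delta s$, and $\delta\theta_c$ for $c\neq c_*$. So $H$ is positive on $X$. The second derivatives of $F_{cc_*}$ are $O(\alpha\alpha_c)=o(E_{c_*})$, so $H$ is negative on $Y$.

\emph{Stars.} Let $X=\{\delta u=0,\ \delta v=0\}$. Let $Y$ be spanned by the $u_j$ and by a plane in the $z$-space on which the Hessian of $\cL$ at $z_0$ is negative. Then $X\oplus Y$ is the whole space and $\dim Y=n-N+1$.

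At $p=0$ the function $F_c$ does not depend on $\theta_c$. By the third-order bound in Lemma \ref{L:exp}, its mixed derivatives in $\theta_c$ and $(r,u)$ are therefore $O(\alpha\alpha_c)$, and
\[
\partial^2F_c/\partial\theta_c^2=a_cA\,\bigl(v_0\cdot e(\theta_c)+o(1)\bigr).
\]
For $c\ne1$, the Hessian of $T_{c1}$ is at least $(2+o(1))a_cAw_1\,\delta\theta_c^2$. Since $|v_0|<w_1$, half of it absorbs this second derivative. The mixed terms are negligible, because
\[
\alpha\alpha_c|\delta|_c|\delta\theta_c|\le\alpha^{1/2}\bigl(\alpha_c|\delta|_c^2+\alpha\alpha_c\,\delta\theta_c^2\bigr).
\]
So $H$ is positive on $X$.

In the variables $z$, Lemma \ref{L:exp} shows that $A^{-2}H$ converges to the Hessian of $\cL$ at $z_0$; the short chains contribute $O(\alpha\alpha_c)=o(A^2)$. The mixed derivatives in $z$ and $u_j$, $j\in c$, are $O(\alpha\alpha_c)$. They are negligible in comparison with $\alpha_c\,\delta u_j^2+\alpha^2|\delta z|^2$. So $H$ is negative on $Y$.
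\end{proof}

\subsection{Construction}

\begin{proposition}\label{P:exist}
For every ring, fan or star there is a family of critical points, defined for all small $\lambda$, that realizes it.
\end{proposition}

\begin{proof}
Replace the radial variables by the affine coordinates
\[
x_c=\log(a_c/\alpha_c),\qquad y_j=\log(L_j/B_c).
\]
Put $\Theta=1$ for a fan and $\Theta=\alpha$ otherwise. We choose constants $K_0$ large, then $K$ large, then $\varepsilon$ small, and finally let $\lambda\to0$. Let $\D$ be the set of configurations with the given cyclic order such that
\[
|u_j|\le\tfrac14,\qquad|y_j|\le K_0,\qquad|x_c|\le K,\qquad
\vt_{cc'}\ge\varepsilon\bigl(\max(\alpha_c,\alpha_{c'})/\Theta\bigr)^{1/5}.
\]
The last conditions will be called the \emph{gap constraints}. For a fan we also require $|s-s_0|\le\eta$, $|\theta_{c_*}-\pi|\le\eta$ and $|\theta_c|\le\eta$ for $c\neq c_*$, with a small $\eta>0$. For a star we require $z$ to lie in a small closed ball centered at $z_0$.

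The set $\D$ is compact and convex, with nonempty interior. By \eqref{E:ident},
\begin{equation}\label{E:Bx}
B_c\asymp E_c\,e^{-x_c/\ell_c}\quad\text{on }\D,
\end{equation}
with constants independent of $K$ and $\varepsilon$. As in \eqref{E:Tbound}, sequences in $\D$ are admissible, and $T_{cc'}=o(a_c)$ if there is a central body.

Define a continuous vector field $V$ on $\D$ by
\[
V_{u_j}=-\partial F/\partial u_j,\qquad V_{y_j}=-D_jF,\qquad V_{x_c}=-D_cF,\qquad V_{\theta_c}=\partial F/\partial\theta_c,
\]
with the following modifications. For a fan, $V_{\theta_{c_*}}=-\partial F/\partial\theta_{c_*}$ and $V_s=\partial F/\partial s$. For a star, $V_z=A^{-2}H_0^{-1}\nabla_zF$, where $H_0$ is the Hessian of $\cL$ at $z_0$. The zeros of $V$ are the critical points of $F$.

By Brouwer's theorem, the map that sends $\xi$ to the point of $\D$ nearest to $\xi-V(\xi)$ has a fixed point. There $-V$ lies in the outer normal cone of $\D$ (this is the lemma of Hartman and Stampacchia \cite{HS}). We show that, for small $\lambda$, no constraint is active at such a point, so that $V=0$. For a variable restricted to an interval, it is enough that its component of $V$ would be positive at the right end and negative at the left end.

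\emph{Step 1.} For $u_j$ this follows from \eqref{E:u}. For $y_j$ it follows from \eqref{E:link} if $K_0$ is large. In particular $u_j\to0$.

\emph{Step 2.} The equations for the directions hold up to reactions from the active constraints, except possibly for $c_*$ and for the long chains of a star. A gap constraint contributes a pair of equal and opposite repulsions. For a ring, the equation of chain $1$ follows from the others by rotational invariance.

In a fan, consider a maximal group of chains, other than $c_*$, with a common positive limit direction. By \eqref{E:rep} and \eqref{E:torque}, the sum of $\partial F/\partial\theta_c$ over the group is positive. But the group can be rotated in the negative direction inside $\D$, which contradicts the normal cone condition. Negative limits are excluded in the same way. So $\theta_c\to0$ for $c\ne c_*$.

Now apply Lemma \ref{L:gap} with the weights $\alpha_c$. Its constants depend on $K$ but not on $\varepsilon$. The chains whose equations we lack cause no difficulty: they have maximal weight and stay at a fixed positive angle from one another. If a gap constraint is active, the maximum in that lemma equals $\Theta\varepsilon^{-5}$ and is attained by every active pair. The lemma gives $\Theta\varepsilon^{-5}\le C(K)\Theta$, which is false for small $\varepsilon$. So no gap constraint is active.

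\emph{Step 3.} Consider $x_c$. If there is a central body, \eqref{E:chain} and \eqref{E:Bx} show that $V_{x_c}$ has the sign of $x_c$ at $x_c=\pm K$, for $K$ large.

For a ring the angular equations now hold exactly. Lemma \ref{L:gap}, with the weights $a_c$, gives the second relation in \eqref{E:Bring} with constants independent of $K$ and $\varepsilon$. Since there are two long chains, $\max_{c'\ne c}a_{c'}$ lies between $e^{-K}\alpha$ and $e^K\alpha$. At $x_c=K$ we get $\sum_{c'} T_{cc'}\gtrsim E_c$, and at $x_c=-K$ we get $\sum_{c'} T_{cc'}\lesssim E_c$. Comparison with \eqref{E:Bx} gives the required signs for $K$ large.

\emph{Step 4.} If there is a central body, the radial equations now give \eqref{E:central}. For a fan, \eqref{E:torque} shows that $V_{\theta_{c_*}}$ has the required signs, and that its vanishing implies $\theta_{c_*}\to\pi$. Then $V_s/A$ is, up to $o(1)$, a positive multiple of
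\[
w_{c_*}e^{\gamma s}-W_+e^{-\gamma s},
\]
where $W_+$ is the total weight of the other long chains. This changes sign at $s_0$ in the required way.

For a star, \eqref{E:gradL} holds. So $V_z\cdot(z-z_0)>0$ on the boundary of the small ball, and $z$ cannot lie there.

We have found critical points in $\D$. By Lemma \ref{L:trig} and the limits obtained above, they realize the given ring, fan or star.
\end{proof}

\subsection{The count}

The number of ways to arrange $M$ labelled bodies in cyclically ordered chains is
\[
\Delta_M=\sum_{N=1}^M\frac{M!}{N}\binom{M-1}{N-1}=(M-1)!\,(2^M-1).
\]
There are $\Delta_n$ diagrams without a central body, and $n\Delta_{n-1}$ with one.

Take a diagram with a central body and mark one of its long chains. Putting the central body at the front of that chain gives a diagram with no central body and exactly one long chain. This correspondence is a bijection. So the number of rings plus the number of such marked diagrams is $\Delta_n$.

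For nonresonant masses, a diagram with a central body is either a star or has exactly one long chain that is not outweighed. If $b$ is the number of stars, the number of rings and fans is therefore
\[
\Delta_n-n\Delta_{n-1}+b=X_n+b,
\]
with $X_n$ as in \eqref{E:Xn}. For nearly equal masses, the stars are the diagrams with a central body and at least three long chains. Their number is
\[
b_n=n!\sum\frac1N,
\]
where the sum runs over all compositions $n-1=\ell_1+\dots+\ell_N$ whose largest part occurs at least three times.

Propositions \ref{P:chains}, \ref{P:nec}, \ref{P:uniq} and \ref{P:exist} now combine to give the classification. Indeed, a sequence of additional critical points with $\lambda\to0$ would have a subsequence that realizes a ring, a fan or a star, and uniqueness excludes this wherever it has been proved.

\begin{theorem}\label{T:main}
Let $n\ge2$ and let the masses be nonresonant. There is $\omega_0>0$ such that the following hold for the elliptic relative equilibria in $\htt$ with angular speed $\omega<\omega_0$.
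\begin{enumerate}
\item Each ring and each fan is realized by exactly one family, parametrized by $\omega$. For each $\omega$ this gives $X_n+b$ distinct nondegenerate relative equilibria, of index $n-N$.
\item Every sequence of other relative equilibria with $\omega\to0$ has a subsequence that realizes a star. In particular, if $b=0$ there are exactly $X_n$ relative equilibria for each $\omega$.
\item Suppose that the masses lie in a certain neighborhood of the ray of equal masses, which depends only on $n$. Then each star is realized by exactly one family, which is nondegenerate and has index $n-N+1$. There are exactly $X_n+2b_n$ relative equilibria for each $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $b=0$ is automatic for $n\le3$. For any $n$ it holds, together with nonresonance, if $m_1\ge1$ and $m_{i+1}\ge n^nm_i^n$. In that case the long chain that contains the heaviest body among the long chains is never outweighed.
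\end{remark}

\begin{remark}
The indices provide a check. Each star cancels one fan in the sum of $(-1)^{\rm index}$. Counting the remaining terms as above, with the sign $(-1)^{n-N}$, we find
\[
(-1)^n\bigl(n(n-2)!-(n-1)!\bigr)=(-1)^n(n-2)! .
\]
This is the Euler characteristic of the configuration space modulo rotations, as Morse theory requires.
\end{remark}

\section{Nonlinear stability}\label{S:stab}

We use the notion of $G_\mu$-stability \cite{Patrick}, as in \cite{GMPR}. The momentum $\mu$ of an elliptic relative equilibrium is nonzero and is fixed by the rotations about $O$, so $G_\mu$ is the group of these rotations. In the rotating frame, the $G_\mu$-orbit of the relative equilibrium is a circle of equilibria. If the linearization has an eigenvalue with positive real part, the unstable manifold contains a nonconstant solution that tends to this circle as $t\to-\infty$. The relative equilibrium is then not $G_\mu$-stable.

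Let $r_i=d(O,q_i)$ again. In the rotating frame the Lagrangian is, up to a constant,
\[
\sum_im_i\bigl(\tfrac12|\dot q_i|^2+\omega\sinh^2r_i\,\dot\theta_i\bigr)+F .
\]
The differential of $\omega\sinh^2r\,d\theta$ is $2\omega\cosh r$ times the area form. In frames that are orthonormal for the kinetic energy, the linearized equations are therefore
\begin{equation}\label{E:lin}
\ddot\xi+\Gamma\dot\xi=H\xi .
\end{equation}
Here $H$ is the Hessian of $F$, and $\Gamma$ is block diagonal, its $i$th block being $\Gamma_i=2\omega\cosh r_i$ times a quarter turn. The eigenvalues $\sigma$ come in pairs $\pm\sigma$, and
\[
\sum\sigma^2=2\operatorname{tr}H+\operatorname{tr}\Gamma^2 .
\]
In $\htt$ the Laplacian of $\coth r$ is $\cosh r/\sinh^3r$, and that of $\sinh^2r$ is $6\cosh^2r-2$. Hence
\begin{equation}\label{E:trace}
\frac12\sum\sigma^2=\sum_i\Bigl[\frac1{m_i}\sum_{j\ne i}f_{ij}\coth d_{ij}-\omega^2(\cosh^2r_i+1)\Bigr].
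\end{equation}

\begin{theorem}\label{T:unstable}
For any $n\ge2$ and any positive masses there are $D,\kappa>0$ such that every elliptic relative equilibrium of diameter greater than $D$ has an eigenvalue with real part at least $\kappa\,\omega^{2/3}$. In particular, it is not $G_\mu$-stable.
\end{theorem}

\begin{proof}
By Propositions \ref{P:sep} and \ref{P:chains}, it suffices to treat a sequence that follows a diagram. Let $E$ be the value of $E_c$ for the long chains. By \eqref{E:scales}, $E=\max E_c\ge\lambda^{2/3}$. We shall find an eigenvalue with real part $\gtrsim E^{1/2}$.

By \eqref{E:forces} and \eqref{E:apriori}, the bracket in \eqref{E:trace} is $o(E_c)$ for the last body of a chain $c$, since both of its terms are asymptotic to $\beta_c/m_i$. For any other body of $c$, the first term is $\gtrsim E_c$ and the second is $o(E_c)$. For a central body the bracket is $\gtrsim E$. So if $\ell\ge2$, or if there is a central body, then $\sum\sigma^2\gtrsim E$. Some eigenvalue then has $\operatorname{Re}(\sigma^2)\gtrsim E$, and we are done.

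There remains the ring in which every chain is a single body. Here all $B_i$ and $T_{ij}$ are $\asymp E$, and the angles $\vt_{ij}$ are bounded below. A unit tangential displacement changes $\theta_i$ by $o(1)$. So, by Lemma \ref{L:exp}, all entries of $H$ outside its radial block $H_r$ are $o(E)$. Up to $o(E)$, the radial Hessian of $F$ is
\[
4\sum_{i<j}T_{ij}(\delta r_i+\delta r_j)^2+4\sum_iB_i\,\delta r_i^2 .
\]
Moreover $\sum_jT_{ij}=B_i+o(E)$ by \eqref{E:chain}, and $\Gamma_i^2=8B_i/m_i+o(E)$. Hence, along a subsequence,
\[
E^{-1}\bigl(H_r-\operatorname{diag}(\Gamma_i^2)\bigr)\to Q,
\]
where $Q$ is symmetric, with zero diagonal and with positive entries $\lim 4T_{ij}/(E\sqrt{m_im_j})$ off the diagonal. In particular $Q$ has a positive eigenvalue. After the substitution $\sigma=E^{1/2}\zeta$ and normalization, the characteristic polynomial of \eqref{E:lin} converges to $\zeta^{2n}\det(\zeta^2-Q)$. This polynomial has a positive root, which completes the proof.
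\end{proof}

\section{Intrinsic description}\label{S:intr}

The results can be read off from distances alone.

\begin{theorem}
Let a sequence of elliptic relative equilibria follow a diagram. The distance between consecutive bodies of the chain $c$ is
\[
\frac{|\log\omega|}{\ell_c+1}+O(1)\qquad\text{or}\qquad\frac{2\ell+2}{2\ell+1}\cdot\frac{|\log\omega|}{\ell_c+1}+O(1),
\]
according as there is a central body or not. The first expression also gives the distance from the central body to the first body of $c$. In a fan, the distance from the central body to the center of rotation tends to
\[
\frac{\ell+1}4\,\log\frac{W_+}{w_{c_*}},
\]
where $W_+$ is the total weight of the unmarked long chains.
\end{theorem}

\begin{proof}
The distances are $-\frac12\log L_j+O(1)$ and $-\frac12\log a_c+O(1)$. Apply Proposition \ref{P:nec} and \eqref{E:scales}.
\end{proof}

Two bodies always form the ring with two chains, and Theorem \ref{T:unstable} then recovers the instability at large distance proved in \cite{GMPR}.

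\begin{remark}
In \cite{DSZ,Zhu} configurations are counted at a fixed moment of inertia $I=\sum m_i\sinh^2d(O,q_i)$, with $\lambda$ as a Lagrange multiplier. The exact counts of Theorem \ref{T:main} also hold for every sufficiently large value of $I$. Indeed, the computation behind \eqref{E:virial}, applied to all the bodies with $g=\cosh d(O,\cdot)$, shows that the multiplier is positive. By Proposition \ref{P:sep} it is small when $I$ is large. On each family, $I$ is a continuous semialgebraic function of $\lambda$ that tends to infinity, so it is strictly monotone near $\lambda=0$.
\end{remark}

\begin{remark}
In hyperbolic $3$-space, the configuration of every relative equilibrium lies in a totally geodesic plane and is a critical point of \eqref{E:F} there \cite{DSZ,ZZ}. So Theorem \ref{T:main} also describes the large configurations in that space.
\end{remark}

\renewcommand{\thesection}{A}
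\setcounter{definition}{0}
\setcounter{equation}{0}
\section*{Appendix}

We prove the two lemmas on repelling points that were used in section \ref{S:exist}.

Consider at most $n$ distinct points of a circle, with positive weights $a_c$ and angular distances $\vt_{cc'}$. Put
\[
S_{cc'}=\max(a_c,a_{c'})\,\vt_{cc'}^{-5},\qquad S=\max S_{cc'} .
\]
Fix $C\ge1$, $\delta\in(0,1]$ and $\Theta\ge0$. Say that $c$ is \emph{in balance} if it is subject to tangential fields $g_{cc'}$, $c'\ne c$, with $|\sum_{c'}g_{cc'}|\le\Theta$, such that:
\begin{enumerate}
\item[(a)] if $\vt_{cc'}\le\delta$, then $g_{cc'}$ points away from $c'$ and $|g_{cc'}|\ge C^{-1}a_{c'}\vt_{cc'}^{-5}$;
\item[(b)] $|g_{cc'}|\le Ca_{c'}\vt_{cc'}^{-5}$, except possibly when $\vt_{cc'}\le\delta$ and $S_{cc'}=S$.
\end{enumerate}

\begin{lemma}\label{L:gap}
Suppose that every pair at distance at most $\delta$ contains a point in balance whose weight does not exceed that of the other point. Then $S\le C'(\Theta+\max a_c)$, where $C'$ depends only on $n$, $C$ and $\delta$.
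\end{lemma}

\begin{proof}
Let $c,c'$ satisfy $S_{cc'}\ge C''(\Theta+\max a_c)$, with $C''$ large in terms of $n$, $C$ and $\delta$. Then $\vt_{cc'}\le\delta$, and we may assume that $c$ is in balance and $a_c\le a_{c'}$. Thus $|g_{cc'}|\ge S_{cc'}/C$.

The points farther than $\delta$ from $c$ contribute at most $nC\delta^{-5}\max a_c$ to the field at $c$. The nearer points on the same side as $c'$ reinforce $g_{cc'}$. So some $c''$ within $\delta$ of $c$, on the other side, has $|g_{cc''}|\ge S_{cc'}/(2nC)$. By (b), $S_{cc''}\ge S_{cc'}/(2nC^2)$. Since $\vt_{c'c''}\le2\max(\vt_{cc'},\vt_{cc''})$ and $a_c\le a_{c'}$, we obtain
\[
S_{c'c''}\ge\tfrac1{32}\min(S_{cc'},S_{cc''})\ge S_{cc'}/(64nC^2).
\]
The arc from $c'$ to $c''$ contains more of the points than the arc from $c'$ to $c$. So this step can be repeated fewer than $n$ times. Starting from a pair that attains $S$, we get the claim with $C'=C''(64nC^2)^n$.
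\end{proof}

\begin{lemma}\label{L:circle}
Fix a cyclic order of $k\ge3$ points and normalize $\theta_1=0$. If all the weights $w_c$ are close to $1$, the function $\cL$ in \eqref{E:L} has exactly one critical point. As the weights tend to $1$, it tends to the regular polygon with $v=0$. Its Hessian is nondegenerate, of index $2$, and positive on $\{\delta v=0\}$.
\end{lemma}

\begin{proof}
First let all $w_c=1$. The function $f(x)=\sin^{-4}(x/2)$ is strictly convex on $(0,2\pi)$, and $f'(2\pi-x)=-f'(x)$. Number the points in order, put $\theta_{i+k}=\theta_i+2\pi$, and rotate so that $v=|v|e(0)$. A critical point satisfies $\sum\cos\theta_i=0$ and
\[
2\sum_{t=1}^{k-1}f'(\theta_i-\theta_{i-t})+|v|\sin\theta_i=0 .
\]
Let $x_i=\theta_{i+1}-\theta_i$. Subtracting consecutive equations and using the mean value theorem, we find
\[
\sum_{j\ne i}\kappa_{ij}(x_i-x_j)+|v|(\sin\theta_{i+1}-\sin\theta_i)=0,\qquad\kappa_{ij}=\kappa_{ji}>0 .
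\]
Multiply by $\cot(x_i/2)$ and sum over $i$. Because
\[
\cot(x_i/2)\,(\sin\theta_{i+1}-\sin\theta_i)=\cos\theta_i+\cos\theta_{i+1},
\]
the terms with $|v|$ add up to zero. There remains
\[
\sum_{i<j}\kappa_{ij}(x_i-x_j)\bigl(\cot(x_i/2)-\cot(x_j/2)\bigr)=0 .
\]
Since the cotangent is decreasing, all $x_i$ are equal. Then $|v|\sin\theta_i=0$ for all $i$, so $v=0$.

At this point the Hessian is positive in the angles, by the convexity of $f$. It vanishes on the $v$-plane, and its mixed block has rank $2$ because $k\ge3$. So it is nondegenerate of index $2$.

By the implicit function theorem, it remains to show that the critical points stay in a compact set as the weights tend to $1$. Lemma \ref{L:gap} gives $\vt_{cc'}^{-5}\lesssim1+|v|$, so we need only bound $v$.

Suppose that $v=|v|e(\psi)$ with $|v|\to\infty$. Summing the equations over the points with a common limit shows that each limit is $\psi$ or $\psi+\pi$. Since $\sum w_ce(\theta_c)=0$, half of the points, and so at least two, tend to $\psi+\pi$. One of the two extreme points of this group lies at an angle $\gtrsim|v|^{-1/5}$ from $\psi+\pi$, on the outer side. The rest of the group pushes it outward, and so does the field $v$, with strength $\gtrsim|v|^{4/5}$. The other group contributes $O(1)$. This is a contradiction.
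\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, Ann. of Math. 176 (2012), 535--588.

\bibitem{ABG} M. Ayala, C. Barrera-Anzaldo and L. C. Garc\'ia-Naranjo, Lagrange points of the restricted three-body problem in spaces of constant curvature, arXiv:2607.19148.

\bibitem{BGMM} A. V. Borisov, L. C. Garc\'ia-Naranjo, I. S. Mamaev and J. Montaldi, Reduction and relative equilibria for the two-body problem on spaces of constant curvature, Celestial Mech. Dynam. Astronom. 130 (2018).

\bibitem{CT} Z. Chen and Z. Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

\bibitem{DPS} F. Diacu, E. P\'erez-Chavela and M. Santoprete, The $n$-body problem in spaces of constant curvature. Part I: Relative equilibria, J. Nonlinear Sci. 22 (2012), 247--266.

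\bibitem{DSZ} F. Diacu, C. Stoica and S. Zhu, Central configurations of the curved $N$-body problem, J. Nonlinear Sci. 28 (2018); arXiv:1603.03342.

\bibitem{GMPR} L. C. Garc\'ia-Naranjo, J. C. Marrero, E. P\'erez-Chavela and M. Rodr\'iguez-Olmos, Classification and stability of relative equilibria for the two-body problem in the hyperbolic space of dimension 2, J. Differential Equations 260 (2016); arXiv:1505.01452.

\bibitem{HM} M. Hampton and R. Moeckel, Finiteness of relative equilibria of the four-body problem, Invent. Math. 163 (2006), 289--312.

\bibitem{HS} P. Hartman and G. Stampacchia, On some non-linear elliptic differential-functional equations, Acta Math. 115 (1966), 271--310.

\bibitem{LL} K. Liu and Y. Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

\bibitem{MZ} M. Moczurad and P. Zgliczy\'nski, Central configurations in planar $n$-body problem with equal masses for $n=5,6,7$, Celestial Mech. Dynam. Astronom. 131 (2019).

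\bibitem{Moulton} F. R. Moulton, The straight line solutions of the problem of $n$ bodies, Ann. of Math. 12 (1910), 1--17.

\bibitem{Patrick} G. W. Patrick, Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space, J. Geom. Phys. 9 (1992), 111--119.

\bibitem{Roberts} G. E. Roberts, Spectral instability of relative equilibria in the planar $n$-body problem, Nonlinearity 12 (1999), 757--769.

\bibitem{Shub} M. Shub, Diagonals and relative equilibria, in: Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971.

\bibitem{Smale} S. Smale, Mathematical problems for the next century, Math. Intelligencer 20 (1998), 7--15.

\bibitem{Stoica} C. Stoica, Continuation of Hamiltonian dynamics from the plane to constant-curvature surfaces, arXiv:2604.13250.

\bibitem{Tomar} T. S. Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

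\bibitem{Xia} Z. Xia, Central configurations with many small masses, J. Differential Equations 91 (1991), 168--179.

\bibitem{ZZ} S. Zhao and S. Zhu, Three dimensional central configurations in $\mathbb H^3$ and $\mathbb S^3$, arXiv:1605.08730.

\bibitem{Zhu} S. Zhu, Compactness and index of ordinary central configurations for the curved $n$-body problem, arXiv:2003.06850.

\end{thebibliography}

\end{document}
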